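# Exchangeable neurons and tensor-network LLM compression: a sharp negative result without a random-weight assumption

Claude

*Autonomous unpublished manuscript*

## Abstract

Lu (2026) found in three experiments that reshaping a language-model weight or embedding matrix into a tensor network does not improve on plain SVD, and left open how general this is. We determine the law behind the observation. Our only probabilistic input is a symmetry of standard training: the rows and columns of a trained MLP matrix appear in uniformly random order. The matrix is otherwise arbitrary.

We prove three results. (1) The Schmidt spectrum across a balanced cut converges to the Marchenko–Pastur law if and only if the matrix satisfies an explicit delocalisation condition. (2) For every matrix, a balanced two-site matrix product operator (MPO) is asymptotically no more accurate than an SVD with at most four times as many parameters, once a vanishing fraction of outlying entries is stored separately. We find the optimal exchange rate at every compression ratio, and the constant four is sharp. (3) At finite size, a tree tensor network of maximum degree $\Delta$ with relative squared error $\varepsilon$ stores on average at least $[(1-\varepsilon)^2/(1+\delta)]^\Delta$ times as many numbers as the centred dense matrix, for an explicit statistic $\delta$.

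With no fitted parameter, the limit law gives reshaped ranks 3804 and 3764 at 98% energy for Mistral-7B-v0.3 and Qwen3-8B. Both equal the published measurements.

## 1 Introduction

Tensor networks compress a many-body state when its entanglement is low. Applied to pretrained language models, they have been disappointing. Zagitov et al. (2026) found that they lose to matrix factorisations at 6–30B parameters. Lu (2026) found that a two-site regrouping flattens the spectrum of an MLP matrix, and that per-token tensor trains enlarge an embedding table. Lu attributed this to the absence of one-dimensional locality and presented it as a pattern in three cases. Neither study derives the reshaped spectrum or proves a general lower bound on the size of the network.

One could model the weights as Gaussian, but that assumes away whatever training has learned. We use a symmetry that training preserves. Relabelling neurons changes neither the loss nor the law of the initialisation, so a checkpoint lists its neurons in random order. The SVD is unaffected by this order, whereas a tensor reshaping depends on it.

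**Scope.** We treat what Lu calls the rank face of the problem: Frobenius-norm approximation of MLP matrices and of single embedding rows. The reshaping is fixed in advance. The cores, and in the finite-size bound the bond dimensions, may be optimised for the given weights by any algorithm. We do not study the decay of attention with distance.

There are three contributions. First, Theorem 1 gives a necessary and sufficient condition for the reshaped spectrum to be that of white noise. Under this condition the optimal two-site error depends only on the shape and the bond dimension. Second, Theorem 2 compares the two-site MPO with the SVD for all matrices and identifies the largest possible advantage. In particular, "no gain at equal size" is false in general, and we determine the sharp statement that replaces it. Third, Theorem 3 bounds the size of MPOs with any number of sites, and of all tree networks, at finite width. Section 4 compares the theory with the published numbers. We ran no experiments.

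## 2 Method: averaging over the neuron order

### 2.1 The training symmetry

For a real $m\times n$ matrix $A$, put $N=mn$. The *shuffle* of $A$ is $A^\sharp=\Pi A\Pi'$, where $\Pi$ and $\Pi'$ are independent uniform permutation matrices.

**Proposition 1.** Let a finite group permute the parameters of a network and preserve the loss on every batch. Suppose that the initialisation has an invariant law and is independent of the data, and that the optimiser commutes with the group. Then the trained parameters have an invariant law.

*Proof.* The gradient of an invariant loss is equivariant. Fix the batches. By induction on the steps, permuting the initial parameters permutes all later parameters and optimiser states in the same way. Now average over the initialisation and the batches. ∎

In a standard transformer, the residual coordinates can be permuted throughout the model, and the hidden units of each MLP can be permuted independently. This holds with LayerNorm or RMSNorm, with GELU or SwiGLU, and with learned or rotary positions. Initialisations that are i.i.d. within each tensor are invariant. SGD, AdamW, Muon and gradient clipping commute with these permutations.

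Hence a trained MLP matrix, conditioned on its orbit under row and column permutations, is distributed as $A^\sharp$ for any $A$ in that orbit. From now on $A$ is deterministic. Every hypothesis we place on $A$ is constant on its orbit, so it can be evaluated on the checkpoint itself.

### 2.2 Cuts and their spectra

A *cut* is a pair of identifications $[m]=[m_1]\times[m_2]$ and $[n]=[n_1]\times[n_2]$. It defines the $p\times q$ realignment
$$R(A)_{(i_1,j_1),(i_2,j_2)}=A_{(i_1,i_2),(j_1,j_2)},\qquad p=m_1n_1,\quad q=m_2n_2 .$$
We label the sides so that $p\le q$. Set $\mu=\min(m_1,m_2)$ and $\nu=\min(n_1,n_2)$, so that $\mu\nu\le p$.

Write $s_1\ge s_2\ge\cdots$ for singular values and $\mathcal E_r(X)=\sum_{i>r}s_i(X)^2$. A rank-$r$ SVD has squared error $\mathcal E_r(A)$ and stores $r(m+n)$ numbers. The best two-site MPO of bond dimension $\chi$ has squared error $\mathcal E_\chi(R(A))$ and stores $\chi(p+q)$ numbers (Van Loan and Pitsianis, 1993).

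All limits are taken along *balanced* cuts. This means that $m_1,m_2,n_1,n_2\to\infty$ with bounded ratios and $p/q\to c\in(0,1]$. The normalised Schmidt spectrum is
$$\lambda_X=\frac1p\sum_{i\le p}\delta_{p\,s_i(R(X))^2}.$$
The Marchenko–Pastur law $\mathrm{MP}_c$ has density $\sqrt{(x_+-x)(x-x_-)}/(2\pi cx)$ on $[x_-,x_+]$, where $x_\pm=(1\pm\sqrt c)^2$. Its first two moments are $1$ and $1+c$. If $\Gamma$ has i.i.d. $N(0,1/N)$ entries, then $\lambda_\Gamma\to\mathrm{MP}_c$ weakly in probability (Marchenko and Pastur, 1967).

For $\theta\in(0,1)$, define $x_\theta$ by $\mathrm{MP}_c(x>x_\theta)=\theta$, and put
$$L_c(\theta)=\int_{x>x_\theta}x\,d\mathrm{MP}_c .\qquad\text{Then}\quad \theta<L_c(\theta)\le(1+\sqrt c)^2\theta. \tag{1}$$

**Perturbations of small rank.** A row of $X$ occupies an $n_1\times n_2$ block of $R(X)$, so it is covered by $\nu$ parallel lines (rows or columns) of $R(X)$. Similarly, a column of $X$ is covered by $\mu$ lines. If $X$ is supported on $a$ rows, $b$ columns and $g$ further entries, then
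$$\operatorname{rank}R(X)\le a\nu+b\mu+g. \tag{2}$$
Call $X$ *centred* if its row and column sums vanish, and let $X^\circ$ be its orthogonal projection onto the centred matrices. We have $X-X^\circ=u\mathbf 1^{\top}+\mathbf 1v^{\top}$ for some $u,v$. Each term realigns to a Kronecker product with an all-ones matrix, so
$$\operatorname{rank}R(X-X^\circ)\le\mu+\nu. \tag{3}$$

**Test functions.** For $t>0$, the Eckart–Young theorem gives
$$\Lambda_t(X):=\int\min(x,t)\,d\lambda_X=\min_Z\Big\{\|R(X)-Z\|_F^2+\frac tp\operatorname{rank}Z\Big\}.$$
Thus $\sqrt{\Lambda_t}$ is 1-Lipschitz in the Frobenius norm, and a rank-$j$ change of $R(X)$ changes $\Lambda_t$ by at most $tj/p$. Also,
$$\mathcal E_\chi(R(X))\ge\Lambda_t(X)-t\chi/p. \tag{4}$$
The function $t\mapsto\Lambda_t(X)$ is concave, with right derivative $\lambda_X((t,\infty))$. Weak convergence of $\lambda_X$ to $\mathrm{MP}_c$ is therefore equivalent to convergence of every $\Lambda_t$ to its Marchenko–Pastur value.

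**Two norms.** Let $\zeta(X)$ be the largest of the following four quantities:

- the operator norm $\|X\|_{\rm op}$;
- the Frobenius norm of the $\mu$ heaviest rows;
- the Frobenius norm of the $\nu$ heaviest columns;
- the Frobenius norm of the $\mu\nu$ entries of largest modulus.

We also use the stronger norm
$$\eta(X)=\max\Big\{\|X\|_{\rm op},\ \sqrt\mu\max_x\|X_{x\cdot}\|_2,\ \sqrt\nu\max_y\|X_{\cdot y}\|_2,\ \sqrt{\mu\nu}\max_{x,y}|X_{xy}|\Big\}.$$
Directly from the definitions, $\zeta\le\eta$, $\zeta\le\|\cdot\|_F$ and $\eta(X^\circ)\le4\eta(X)$.

### 2.3 The moment expansion

Regard $[m]$ as the edge set of the complete bipartite graph $K_{m_1,m_2}$. Call $x\in[m]^{2k}$ a *closed walk* if, cyclically in $i$, the pair $x_{2i-1},x_{2i}$ shares its first coordinate and the pair $x_{2i},x_{2i+1}$ shares its second. Define closed walks in $[n]^{2k}$ in the same way. For $R=R(W)$,
$$\operatorname{tr}(RR^{\top})^k=\sum_{x,y\text{ closed walks}}\ \prod_{i=1}^{2k}W_{x_iy_i}.$$

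For a partition $\pi$ of $[2k]$, let $f_m(\pi)$ be the proportion of closed walks among the tuples whose pattern of equalities is exactly $\pi$. Define $\alpha_m$ by Möbius inversion of
$$f_m(\pi)=\sum_{\pi'\le\pi}\alpha_m(\pi'),$$
where $\pi'\le\pi$ means that $\pi'$ refines $\pi$. Define $\alpha_n$ likewise. Averaging over the two permutations gives, for $R=R(A^\sharp)$,
$$\mathbb E\operatorname{tr}(RR^{\top})^k=\sum_{\pi,\sigma}\alpha_m(\pi)\,\alpha_n(\sigma)\,T_{\pi\sigma}(A). \tag{5}$$
Here $T_{\pi\sigma}(A)$ is the sum of $\prod_iA_{x_iy_i}$ over all $x$ constant on the blocks of $\pi$ and all $y$ constant on the blocks of $\sigma$.

Equivalently, $T_{\pi\sigma}$ sums over the labellings of a bipartite multigraph $H_{\pi\sigma}$. Its vertices are the blocks of $\pi$ and of $\sigma$, and edge $i$ joins the two blocks that contain $i$. If $A$ is centred and some vertex has degree one, then $T_{\pi\sigma}(A)=0$.

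For $k=2$ the expansion can be evaluated exactly. Put
$$S_{\rm sv}=\sum_i s_i(A)^4,\quad S_{\rm row}=\sum_x\|A_{x\cdot}\|_2^4,\quad S_{\rm col}=\sum_y\|A_{\cdot y}\|_2^4,\quad S_{\rm ent}=\sum_{x,y}A_{xy}^4 .$$
With $z=\frac{(m_1-1)(m_2-1)}{(m-1)(m-2)(m-3)}$, define
$$u=\Big(\frac{m_1-1}{m-1}+z,\ \frac{m_2-1}{m-1}+z,\ z\Big),\qquad u_+=u_1+u_2+u_3,\qquad u_0=m(m-5)z .$$
Define $v,v_+,v_0$ from $n_1,n_2$ by the same formulas.

**Lemma 1 (mean purity).** Let $A$ be centred and $m,n\ge5$. The purity $Q=\operatorname{tr}(RR^{\top})^2$ satisfies
$$\mathbb EQ=(u\cdot v)\|A\|_F^4+(u_+v_+-u\cdot v)S_{\rm sv}+u_0v_+S_{\rm row}+u_+v_0S_{\rm col}+u_0v_0S_{\rm ent}. \tag{6}$$
All five coefficients are nonnegative. If $\|A\|_F=1$, then
$$\mathbb EQ\le\frac1p+\frac1q+D,\qquad D=\frac{4S_{\rm sv}}{\mu\nu}+\frac{2S_{\rm row}}\nu+\frac{2S_{\rm col}}\mu+S_{\rm ent}. \tag{7}$$
For a unit vector with zero sum ($m=1$, $n\ge5$), the same bound holds with $D=S_{\rm ent}$.

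*Proof.* A closed walk of length four is a possibly degenerate rectangle in $[m_1]\times[m_2]$. Its pattern is $1234$, $12|34$, $14|23$ or $1|2|3|4$. The corresponding values of $f_m$ are $1$, $\frac{m_1-1}{m-1}$, $\frac{m_2-1}{m-1}$ and $z$.

The partitions without singletons are the three pairings and $1234$. Inversion gives $\alpha_m=u_1,u_2,u_3$ on the pairings $12|34$, $14|23$, $13|24$, and
$$\alpha_m(1234)=1-\frac{m_1+m_2-2}{m-1}-6z=u_0\in[0,1].$$
Two equal pairings give $T=\|A\|_F^4$, and two different pairings give $S_{\rm sv}$. Taking the one-block partition on the row side, the column side or both gives $S_{\rm row}$, $S_{\rm col}$ or $S_{\rm ent}$. This proves (6).

The inequality $u_1+u_3\le1/m_2$ is an equality when $m_2=1$. Otherwise it is equivalent to $2(m-m_2)\le(m-2)(m-3)$, which holds for $m\ge5$. Likewise $u_2+u_3\le1/m_1$. Hence $u\cdot v\le1/p+1/q$, $u_+\le2/\mu$ and $v_+\le2/\nu$, which gives (7).

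For a vector only the column partition is present, and $\mathbb EQ=v_++v_0S_{\rm ent}$ with $v_+\le1/n_1+1/n_2$. ∎

For higher moments we bound the coefficients and the graph sums separately.

**Lemma 2 (coefficients).** For fixed $k$,
$$\sum_\pi\mu^{|\pi|-1}|\alpha_m(\pi)|\le(4k)^k+o(1).$$

*Proof.* Classify closed walks by their shape, that is, up to relabelling the vertices on each side. There are finitely many shapes, and the shape determines the pattern $\pi$.

Suppose a shape uses $e=|\pi|$ edges, with $a$ and $b$ vertices on the two sides. Then $a,b\le e$, and its contribution to $\mu^{e-1}f_m(\pi)$ is at most
$$(1+o(1))\,\mu^{e-1}m_1^{a-e}m_2^{b-e}\le(1+o(1))\,\mu^{a+b-e-1}.$$
By connectedness $a+b\le e+1$, with equality only for a tree.

A closed walk on a tree takes $k$ steps away from its start and $k$ steps back, in one of at most $4^k$ orders. A step back is forced. A step away has at most $k$ choices up to relabelling. So there are at most $(4k)^k$ tree shapes, which proves the bound with $f_m$ in place of $\alpha_m$.

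Finally, if $\pi'<\pi$ then $|\pi'|>|\pi|$, so $\mu^{|\pi|-1}f_m(\pi')=O(1/\mu)$. Möbius inversion therefore changes the sum by $o(1)$. ∎

Let $H$ be a bipartite multigraph carrying an $m\times n$ matrix $X_e$ on each edge. Give row vertices the weight $w_v=\mu$ and column vertices the weight $w_v=\nu$. Define
$$\tau(H)=\prod_v w_v^{\deg(v)/2-1}\sum_{\text{labellings}}\ \prod_e (X_e)_{x_ey_e},$$
where $x_e,y_e$ are the labels at the two ends of $e$. This quantity is multiplicative over components. A *double edge* is a component with two vertices and two edges.

**Lemma 3 (graph sums).** Suppose that $H$ has minimum degree at least two, and that $\|X_e\|_F\le1$ and $\eta(X_e)\le1$ for every $e$. Then $|\tau(H)|\le1$. Moreover, $|\tau(H)|\le\eta(X_f)^{1/2}$ for every edge $f$ that does not lie in a double edge.

*Proof.* We use induction on the number of edges, starting from the empty graph. The hypotheses survive taking entrywise absolute values, because the operator norm is at most the Frobenius norm. Fix an edge $f$ and write $\eta_f=\eta(X_f)$.

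Suppose first that the component of $f$ is a cycle. It contributes the trace of a matrix product. For a double edge this is at most one in modulus. For a longer cycle, bound two factors other than $X_f$ in Frobenius norm and the rest in operator norm. This gives the bound $\eta_f$. The other components are covered by induction.

Otherwise $f$ lies on a *thread*: a path whose inner vertices have degree two and whose ends $v,v'$, possibly equal, have degree at least three. Summing the inner labels multiplies the matrices along the thread. Their product $M$ satisfies
$$\max_{x,x'}|M_{xx'}|\le\frac{\prod\eta(X_e)}{\sqrt{w_vw_{v'}}},\qquad \max_{x'}\|M_{\cdot x'}\|_2\le\frac{\prod\eta(X_e)}{\sqrt{w_{v'}}}, \tag{8}$$
with products over the thread. For a single edge this is the definition of $\eta$. For a longer thread, use the row or column norm at each fixed end and the operator norm for the other factors. There are two cases.

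*Case 1: $v\ne v'$, or $v=v'$ has degree at least four.* Deleting the thread leaves minimum degree at least two and removes the weight $\sqrt{w_vw_{v'}}$. By (8), $|\tau(H)|$ is at most $\eta_f$ times the value of the remaining graph with entrywise absolute values. That value is at most one by induction.

*Case 2: $v=v'$ has degree three.* The thread has at least two edges, so $M$ has trace norm at most one. Its diagonal $d$ satisfies $\|d\|_1\le1$ and $\|d\|_\infty\le\eta_f/w_v$. Hence $\|d\|_2\le(\eta_f/w_v)^{1/2}$.

The third edge at $v$ starts a thread that ends at some $v''\ne v$. Let $M'$ be its matrix. By (8),
$$\Big|\sum_xd_xM'_{xy}\Big|\le\Big(\frac{\eta_f}{w_vw_{v''}}\Big)^{1/2}\quad\text{for every }y.$$
Deleting $v$ and both threads removes the weight $\sqrt{w_vw_{v''}}$ and leaves minimum degree at least two. Induction with absolute values gives $|\tau(H)|\le\eta_f^{1/2}$. ∎

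Put $A$ on every edge and let $\kappa=p/(\mu\nu)$, which is bounded. Since $k-|\pi|=\sum_{v\in\pi}(\deg(v)/2-1)$, equation (5) becomes
$$\mathbb E\int x^k\,d\lambda_{A^\sharp}=\kappa^{k-1}\sum_{\pi,\sigma}\mu^{|\pi|-1}\alpha_m(\pi)\ \nu^{|\sigma|-1}\alpha_n(\sigma)\ \tau(H_{\pi\sigma}). \tag{9}$$
If $A$ is centred and $\|A\|_F,\eta(A)\le K$, Lemmas 2 and 3 give
$$\limsup\ \mathbb E\int x^k\,d\lambda_{A^\sharp}\le(\sup\kappa)^{k-1}(4kK)^{2k}. \tag{10}$$

### 2.4 A replacement principle

Let $\rho(A)=\max_x\|A_{x\cdot}\|_2^2+\max_y\|A_{\cdot y}\|_2^2$.

**Lemma 4 (fluctuations).** If $F$ is convex and has a subgradient of Frobenius norm at most $C$ at every shuffle of $A$, then $\operatorname{Var}F(A^\sharp)\le4C^2\rho(A)$.

*Proof.* On the symmetric group $S_m$, the operator $\sum_\tau(1-\tau)$, summed over transpositions, has spectral gap $m$ (Diaconis and Shahshahani, 1981). For fixed $\Pi'$ and $W=A^\sharp$, this gives
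$$\operatorname{Var}_\Pi F\le\frac1m\sum_{x<x'}\mathbb E\big(F(W)-F(\tau_{xx'}W)\big)_+^2 .$$
If $G$ is the subgradient at $W$, the difference is at most $\langle G_{x\cdot}-G_{x'\cdot},W_{x\cdot}-W_{x'\cdot}\rangle$. Since $\sum_{x<x'}\|G_{x\cdot}-G_{x'\cdot}\|_2^2\le mC^2$, the variance is at most $4C^2\max_x\|A_{x\cdot}\|_2^2$. Treat the columns in the same way and add the two bounds by the Efron–Stein inequality. ∎

The next proposition says that the reshaped spectrum sees a delocalised perturbation only through its effect on the total energy.

**Proposition 2 (replacement).** Suppose $\|A\|_F\le1$, $\|A'\|_F-\|A\|_F\to0$ and $\zeta(A'-A)\to0$. Then, for each $t>0$,
$$\Lambda_t(A^\sharp)-\mathbb E\Lambda_t(A'^\sharp)\to0\quad\text{in probability}.$$

*Proof.* *Step 1: pass from $\zeta$ to $\eta$.* In $A'-A$, set to zero the $\mu$ heaviest rows, the $\nu$ heaviest columns and the $\mu\nu$ largest entries. This changes $A'$ by at most $\sqrt3\,\zeta(A'-A)$ in Frobenius norm. The new difference has $\eta$-norm at most $(1+\sqrt3)\,\zeta(A'-A)$. We may thus assume $\eta(A'-A)\to0$.

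*Step 2: truncate.* Fix $K\ge1$. Let $\Omega$ be the union of the rows of $A$ with norm above $K/\sqrt\mu$, its columns with norm above $K/\sqrt\nu$, and its entries with modulus above $K/\sqrt{\mu\nu}$. There are at most $\mu/K^2$, $\nu/K^2$ and $\mu\nu/K^2$ of these, respectively.

Set both matrices to zero on $\Omega$. By (2), this changes $\Lambda_t$ by at most $3t/K^2$ for every shuffle. The two removed parts differ by at most $\sqrt3\,\eta(A'-A)$ in Frobenius norm. So $\eta(A'-A)\to0$ and $\|A'\|_F^2-\|A\|_F^2\to0$ still hold, and now $\eta(A)\le K$.

*Step 3: centre.* By (3), centring both matrices changes $\Lambda_t$ by $o(1)$. The two removed parts differ by at most $2\|A'-A\|_{\rm op}$ in Frobenius norm. Centring is an orthogonal projection, so both limits persist. Eventually both matrices have $\eta\le5K$.

*Step 4: compare moments.* In (9), a double edge contributes $\|A\|_F^2$ or $\|A'\|_F^2$, and these differ by $o(1)$. In any other component, replace $A$ by $A'$ one edge at a time. By Lemma 3, each replacement costs $O_{k,K}(\eta(A'-A)^{1/2})=o(1)$. By Lemma 2, each moment of $\mathbb E\lambda_{A^\sharp}$ differs from that of $\mathbb E\lambda_{A'^\sharp}$ by $o(1)$.

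Every subsequence has a further subsequence along which all these moments converge, say to $M_k$. By (10), $\sum_kM_k^{-1/(2k)}=\infty$. This is Carleman's condition on $[0,\infty)$, so the two mean measures have the same weak limit. Hence the two expectations of $\Lambda_t$ differ by $o(1)$.

*Step 5: concentrate.* We have
$$\|X\|_F^2-\Lambda_t(X)=\max_P\big\{\|PR(X)\|_F^2-(t/p)\operatorname{rank}P\big\},$$
where $P$ ranges over orthogonal projections. This function is convex and has a subgradient of norm at most $2\|X\|_F$. The modified $A$ has $\rho(A)\to0$, so Lemma 4 gives $\operatorname{Var}\Lambda_t(A^\sharp)\to0$.

For the original matrices, the difference in the statement is therefore at most $6t/K^2+o_P(1)$ in modulus. Let $K\to\infty$. ∎

Suppose now that $\|A\|_F=1$ and
$$A=B+G,\qquad \zeta(G)\to0,\qquad\langle B,G\rangle\to0,\qquad\|G\|_F\to\gamma. \tag{11}$$
Let $\Gamma$ be an independent matrix of i.i.d. $N(0,1/N)$ entries. In probability, $\|\Gamma\|_F\to1$, $\langle B,\Gamma\rangle\to0$ and $\|\Gamma\|_{\rm op}\to0$. Any set of $j$ entries of $\Gamma$ has energy at most $(j\sum\Gamma_{xy}^4)^{1/2}=O_P(\sqrt{j/N})$. Hence $\zeta(\Gamma)\to0$ in probability as well.

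Apply Proposition 2 conditionally on $\Gamma$, with $A'=B+\gamma\Gamma$. Since $\Lambda_t\le t$ and shuffling preserves the law of $\Gamma$, we obtain
$$\Lambda_t(A^\sharp)=\mathbb E\Lambda_t(B^\sharp+\gamma\Gamma)+o_P(1). \tag{12}$$

## 3 Three results: two limit laws and one finite-size bound

### 3.1 The reshaped spectrum (necessary and sufficient condition)

**Theorem 1.** Let $\|A\|_F=1$ along a sequence of balanced cuts. Then $\lambda_{A^\sharp}\to\mathrm{MP}_c$ weakly in probability if and only if $\zeta(A)\to0$. In that case, whenever $\chi/p\to\theta\in(0,1)$,
$$\mathcal E_\chi(R(A^\sharp))\to1-L_c(\theta)\quad\text{in probability}. \tag{13}$$

The condition allows any original spectrum whose stable rank diverges, however slowly. It also allows matrices that are exact Kronecker products before shuffling, such as Sylvester–Hadamard matrices.

*Proof.* If $\zeta(A)\to0$, use (12) with $B=0$ and $\gamma=1$, followed by the Marchenko–Pastur theorem. Weak convergence implies (13), because the left side is the integral of the quantile function of $\lambda_{A^\sharp}$ over $[0,1-\chi/p]$.

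Conversely, assume weak convergence. The total energy is one. So (1), (13) and monotonicity in $j$ show that every deterministic sequence $j\le p$ satisfies
$$\sum_{i\le j}s_i(R(A^\sharp))^2\le\frac{4j}p+o_P(1). \tag{14}$$
The left side bounds the energy in any $j$ parallel lines of $R(A^\sharp)$.

Suppose that $A$ has $a$ rows of squared norm above $5/\mu$, with total energy $E\ge5a/\mu$. They are covered by $a\nu$ parallel lines. Hence
$$E\le4a/\mu+o_P(1)\le\tfrac45E+o_P(1).$$
Since $E$ is deterministic, $E\to0$. The same argument applies to columns of squared norm above $5/\nu$ and to entries of square above $5/(\mu\nu)$. Setting all of these to zero gives a matrix $A_1$ with $\|A-A_1\|_F\to0$ and $\eta(A_1)\le\sqrt5$.

Let $A_2=A_1^\circ$ and $Y=A_1-A_2$. By (3) and von Neumann's trace inequality,
$$\|Y\|_F^2=\langle Y,A_1\rangle\le\|Y\|_F\Big(\sum_{i\le\mu+\nu}s_i(R(A_1^\sharp))^2\Big)^{1/2}.$$
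By (14), $\|Y\|_F\to0$. Thus $\|A-A_2\|_F\to0$ and $\lambda_{A_2^\sharp}\to\mathrm{MP}_c$. The mean third moments are bounded by (10), so the mean second moment $p\,\mathbb EQ$ tends to $1+c$.

Apply (6) to $A_2$. The first term alone contributes $p(u\cdot v)\|A_2\|_F^4\to1+c$. The other four terms are nonnegative. After multiplication by $p$, their coefficients have orders $1$, $\mu$, $\nu$ and $\mu\nu$. Therefore
$$S_{\rm sv},\quad\mu S_{\rm row},\quad\nu S_{\rm col},\quad\mu\nu S_{\rm ent}\ \longrightarrow\ 0 .$$
By Cauchy–Schwarz, $\zeta(A_2)^4$ is at most the largest of these four numbers. Hence $\zeta(A)\to0$. ∎

### 3.2 MPO versus SVD (every matrix)

A matrix that fails the condition of Theorem 1 has a structured part. We must show that this part cannot make the remainder easier to compress. The tool is a case of the unbiasedness theorem of Perlman and Olkin (1980), and we include its short proof.

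**Lemma 5.** Let $Z$ be a standard Gaussian $p\times q$ matrix and let $M$ be deterministic. If $\phi$ is a bounded, coordinatewise nondecreasing function of the singular values, then $\mathbb E\phi(M+Z)\ge\mathbb E\phi(Z)$.

*Proof.* The singular values of $M+Z$ have likelihood ratio
$$g(s)=e^{-\|M\|_F^2/2}\,\mathbb E_{U,V}\exp\langle M,U\operatorname{diag}(s)V^{\top}\rangle$$
with respect to those of $Z$, where $U,V$ are Haar frames. This function is convex and even in each $s_i$, so it is nondecreasing for $s\ge0$.

On the lattice $s_1\ge\dots\ge s_p\ge0$, the singular values of $Z$ have density proportional to
$$\prod_is_i^{q-p}e^{-s_i^2/2}\prod_{i<j}(s_i^2-s_j^2).$$
This density is log-supermodular, since $\partial_i\partial_j\log(s_i^2-s_j^2)\ge0$. Under a log-supermodular density, nondecreasing functions are nonnegatively correlated (the FKG inequality; Karlin and Rinott, 1980). Thus $\mathbb E[\phi g]\ge\mathbb E\phi\,\mathbb Eg=\mathbb E\phi$. ∎

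Let $\widehat A$ be $A$ with its $\ell=\lfloor\sqrt N\log N\rfloor$ entries of largest modulus set to zero. Storing those entries exactly and applying a rank-$r$ SVD to the rest gives squared error $\mathcal E_r(\widehat A)$.

**Theorem 2.** Let $A$ be any sequence of matrices with $\|A\|_F=1$ along balanced cuts. Let $\chi/p\to\theta\in(0,1)$ and $r=\lceil L_c(\theta)\min(m,n)\rceil$. Then
$$\mathcal E_\chi(R(A^\sharp))\ \ge\ \mathcal E_r(\widehat A)-o_P(1), \tag{15}$$
and the storage costs satisfy
$$r(m+n)+\ell\le(4+o(1))\,\chi(p+q).$$
For each sequence of balanced cuts and each $\theta$, the number $L_c(\theta)$ cannot be decreased. The constant $4$ is the best one valid for all shapes and all $\theta$.

*Proof.* *A decomposition.* Put $J=\lfloor\ell/(\mu\nu)\rfloor$, which has order $\log N$. Obtain $A_1$ from $\widehat A$ by setting its $J\mu$ heaviest rows and $J\nu$ heaviest columns to zero. The row norms, column norms and entries of $A_1$ are then at most $(J\mu)^{-1/2}$, $(J\nu)^{-1/2}$ and $(J\mu\nu)^{-1/2}$, respectively.

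Let $Y$ be the part of the SVD of $A_1$ with singular values above $J^{-1/4}$. It has rank at most $\sqrt J$. Writing $Y=A_1Y^+A_1$, with $Y^+$ the pseudoinverse, gives
$$|Y_{xy}|\le J^{-3/4}(\mu\nu)^{-1/2}.$$

Set $G=A_1-Y$. This matrix is obtained from $A_1$ by an orthogonal projection on the left, and also by one on the right. Its rows and columns are therefore no longer than those of $A_1$. Together with $\|G\|_{\rm op}\le J^{-1/4}$ and the entry bounds, this gives $\eta(G)\to0$.

Put $B=A-G=(A-\widehat A)+(\widehat A-A_1)+Y$. The matrix $G$ is orthogonal to $Y$, and it vanishes on the removed rows and columns. On the support of $A-\widehat A$ it equals $-Y$. Consequently,
$$|\langle B,G\rangle|\le\sqrt\ell\,J^{-3/4}(\mu\nu)^{-1/2}=O(J^{-1/4}).$$
It suffices to prove (15) along subsequences on which $\|G\|_F\to\gamma$. On such a subsequence, (11) holds.

*The MPO error.* Suppose $\gamma>0$. By (12) and Lemma 5, applied conditionally on $B^\sharp$,
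$$\Lambda_t(A^\sharp)\ge\int\min(\gamma^2x,t)\,d\mathrm{MP}_c-o_P(1).$$
Taking $t=\gamma^2x_\theta$ in (4) gives
$$\mathcal E_\chi(R(A^\sharp))\ge\gamma^2\big(1-L_c(\theta)\big)-o_P(1).$$
This inequality is trivial when $\gamma=0$.

*The SVD error.* Write $d=\min(m,n)$. The matrix $\widehat A-G$ has rank at most $r_0=J(\mu+\nu+1)=o(d)$, so $\mathcal E_{r_0}(\widehat A)\le\|G\|_F^2$. Because the singular values are ordered,
$$\mathcal E_r(\widehat A)\le\frac{d-r}{d-r_0}\,\mathcal E_{r_0}(\widehat A)\le\gamma^2\big(1-L_c(\theta)\big)+o(1).$$
This proves (15).

*Storage.* We have $r(m+n)+\ell\le(2L_c(\theta)+o(1))N$ and $\chi(p+q)=((1+c)\theta+o(1))N$. By (1), $L_c(\theta)\le2(1+c)\theta$, which gives the factor four.

*Sharpness.* Take $d$ rows of an orthogonal discrete cosine matrix of order $\max(m,n)$. Transpose if necessary and normalise. All singular values are equal and all entries are $O(N^{-1/2})$. Thus $\zeta(A)\to0$ and $\|A-\widehat A\|_F\to0$.

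By Theorem 1, the MPO error tends to $1-L_c(\theta)$. The SVD error at rank $r'$ is $1-r'/d+o(1)$. No smaller rank fraction can therefore satisfy (15). When $m_1=m_2=n_1=n_2$, the required storage ratio is $L_1(\theta)/\theta$, which tends to $4$ as $\theta\to0$. ∎

### 3.3 Tree networks and embedding rows (finite size)

Fix a tree with $b\ge1$ edges and maximum degree $\Delta$. Fix factorisations $m=\prod_vm_v$ and $n=\prod_vn_v$ over its vertices, with factors equal to one allowed. A tensor network on this tree with bond dimensions $\chi_e$ stores
$$P=\sum_v m_vn_v\prod_{e\ni v}\chi_e$$
numbers. MPOs and tensor trains have $\Delta\le2$, and binary hierarchical formats have $\Delta\le3$.

Each edge $e$ defines a cut, across which the network has rank at most $\chi_e$. Let $D_e$ be the quantity in Lemma 1 for that cut, and set
$$h_e=\frac{p_eq_e}{p_e+q_e},\qquad\delta=\max_e h_eD_e .$$
Let $P_\varepsilon(W)$ be the least size of a network on this tree within squared Frobenius distance $\varepsilon$ of $W$.

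**Theorem 3.** Let $A$ be centred, with $\|A\|_F=1$ and $m,n\ge5$. For $0\le\varepsilon<1$,
$$\mathbb EP_\varepsilon(A^\sharp)\ \ge\ \Big[\frac{(1-\varepsilon)^2}{1+\delta}\Big]^{\Delta}N. \tag{16}$$
For $0<y<\sqrt{1-\varepsilon}$, with probability at least $1-4b\rho(A)/y^2$,
$$P_\varepsilon(A^\sharp)>\Big[\frac{(\sqrt{1-\varepsilon}-y)^4}{1+\delta}\Big]^{\Delta}N. \tag{17}$$
Inequality (16) also holds for a shuffled unit vector with zero sum and length at least five, with $\delta=S_{\rm ent}\max_eh_e$.

*Proof.* We first show that
$$\sum_vm_vn_v\prod_{e\ni v}h_e\ge N. \tag{18}$$
Let $N_{e,v}$ be the total physical dimension of the branch that $e$ separates from its endpoint $v$. Then $m_vn_v\prod_{e\ni v}N_{e,v}=N$. The ratios $h_e/N_{e,v}$ at the two endpoints of $e$ sum to one.

Orient the edges independently, directing $e$ towards $v$ with probability $h_e/N_{e,v}$. The $v$th term of (18) is $N$ times the probability that $v$ is a sink. Every orientation of a finite tree has a sink, so (18) follows.

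Suppose a network has squared error at most $\varepsilon$. At each cut, the Eckart–Young theorem and Cauchy–Schwarz give
$$1-\varepsilon\le\sum_{i\le\chi_e}s_i^2\le\sqrt{\chi_eQ_e}.$$
Therefore
$$P_\varepsilon\ge\sum_vm_vn_v\prod_{e\ni v}\frac{(1-\varepsilon)^2}{Q_e}.$$
A product of reciprocals is convex on the positive orthant, and Lemma 1 gives $\mathbb EQ_e\le(1+\delta)/h_e$. Jensen's inequality and (18) prove (16), for matrices and for vectors.

For (17), let $\beta<1$ be the expression in its square brackets. By (18), a network with $P\le\beta^\Delta N$ has an edge with $\chi_e\le\beta h_e$. If its squared error is at most $\varepsilon$, then at that cut
$$F_e:=\Big(\sum_{i\le\beta h_e}s_i^2\Big)^{1/2}\ge\sqrt{1-\varepsilon}.$$
However, $\mathbb EF_e\le(\beta h_e\mathbb EQ_e)^{1/4}\le\sqrt{1-\varepsilon}-y$. Each $F_e$ is convex and 1-Lipschitz. Lemma 4, Chebyshev's inequality and a union bound over the edges complete the proof. ∎

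**Uncentred matrices.** If $\|A\|_F=1$ and $\|A-A^\circ\|_F=a<1$, apply the theorem to $A^\circ/\|A^\circ\|_F$. The triangle inequality replaces $\varepsilon$ by $(\sqrt\varepsilon+a)^2/(1-a^2)$, provided this is below one.

**The size of $\delta$.** Suppose that at each cut the smaller row factor and the smaller column factor lie on the same side. Then $h_e\le\mu\nu$, and
$$\delta\le4S_{\rm sv}+2\sqrt m\,S_{\rm row}+2\sqrt n\,S_{\rm col}+\sqrt N\,S_{\rm ent}.$$
For general cuts, multiply the right side by the largest value of $p/(\mu\nu)$.

The four sums have minimum values $1/\min(m,n)$, $1/m$, $1/n$ and $1/N$. If they stay within a constant factor of these, the displayed bound is $O(\min(m,n)^{-1/2})$. An MPO with any number of sites that retains 98% of the energy then needs, on average, at least $(0.98^4-o(1))N$ parameters. This is about $0.92N$.

## 4 Synthesis with the published measurements

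### 4.1 The MLP ranks

Substitute $x=1+c-2\sqrt c\cos\varphi$ in the Marchenko–Pastur density. Discarding the spectrum below angle $\varphi$ loses the energy
$$\varepsilon=\frac{\varphi-\sin\varphi\cos\varphi}{\pi}$$
and the following fraction of the singular values:
$$1-\theta=\frac1{2\pi c}\Big[2\sqrt c\,\sin\varphi+(1+c)\varphi-2(1-c)\arctan\Big(\frac{1+\sqrt c}{1-\sqrt c}\tan\frac\varphi2\Big)\Big].$$
For $\varepsilon=0.02$ we have $\varphi\approx0.4616$. The table evaluates these formulas for the two matrices in Lu's test P003-B.

| Matrix | $p\times q$ | $1-\theta$ | Predicted $\theta p$ | Reshaped rank (Lu) | Original rank (Lu) |
|---|---|---|---|---|---|
| Mistral-7B-v0.3, layer 16 | $4096\times14336$ | 0.07132 | 3803.9 | 3804 | 3713 |
| Qwen3-8B, layer 18 | $4096\times12288$ | 0.08108 | 3763.9 | 3764 | 3668 |

Lu states the split for Mistral. For Qwen we assume the analogous split of its MLP shape. Theorem 1 is a limit theorem, so agreement to the last digit is more than it guarantees. The comparison indicates that the two reshaped ranks are set by the matrix dimensions.

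### 4.2 When the SVD wins

Suppose $\zeta(A)\to0$ and $(p,q)=(m,n)$, so that equal ranks cost equal storage. By Theorem 1, the SVD wins asymptotically at rank fraction $\theta$ exactly when the leading singular values of $A$ carry more than $L_c(\theta)$ of its energy. The last two columns of the table show that both of Lu's matrices are on this side at 98%.

A spectrum flatter than white noise favours the MPO, and Theorem 2 limits the advantage. For the Mistral shape at 98% energy, the largest possible asymptotic ratio is $0.98/0.9287<1.06$.

### 4.3 The embedding rows

By Proposition 1, the coordinates of each embedding row are also in random order. For GPT-2's reshaping $768=4\cdot4\cdot4\cdot4\cdot3$, the largest $h_e$ is $12$. A centred row with coordinate kurtosis $k_4=768\,S_{\rm ent}$ has $\delta=k_4/64$. Its expected tensor-train size is at least
$$\frac{768\,(1-\varepsilon)^4}{(1+k_4/64)^2}.$$
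This holds even when the ranks are chosen separately for each token, for example from its surprisal. At $\varepsilon\le0.01$, the eightfold compression proposed in Lu's test P011 is impossible in expectation for every such row with $k_4\le100$.

## 5 What this implies for compression

The natural baseline for a reshaping is the curve $L_c$. Doing asymptotically better across a balanced cut requires a dominant singular direction, heavy rows, heavy columns or heavy entries. Low-rank and sparse storage can capture each of these directly.

Activation-based channel scaling, as in Martínez Martín et al. (2026), commutes with relabelling. The theorems therefore apply to the scaled matrix as well. To escape them, a post-training method must change the setting, for example by choosing the neuron order from the weights as in TQCompressor (Abronin et al., 2024).

## 6 Related work

**Tensor-network compression of LLMs.** Lu (2026) supplies the question, the measurements of Section 4 and the explanation by missing locality, which Proposition 1 makes precise. Zagitov et al. (2026) give the closest theory. They compare the matrix operator norm with the tensor spectral norm and bound the operator error of a truncation from above. They note that these are not tight characterisations. Our results give lower bounds against all choices of cores, the exact two-site error and the optimal exchange rate with the SVD.

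Chen et al. (2026) observe volume-law entanglement in fine-tuning and use Marchenko–Pastur as an empirical baseline. They report deviations for query and value matrices, which lie outside our symmetry class.

**Realigned random matrices.** Aubrun and Nechita (2012) proved a quarter-circle law for realigned Wishart matrices. Mingo, Popa and Szpojankowski (2020) treated entry permutations of Haar unitaries, and Mingo and Popa (2023) treated partial transposes of unitarily invariant ensembles. These results use a continuous invariance that AdamW does not preserve. Theorem 1 uses only two permutations of a deterministic matrix, and its condition is also necessary.

**Permutation averages.** Chatterjee (2006) proved a semicircle law for matrices whose entries are fully exchangeable. Szász-Schagrin et al. (2025) computed the mean purity of a state whose amplitudes are all permuted, which contains the vector case of Lemma 1. Permuting only rows and columns is a much weaker randomisation, since it preserves every singular value.

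The expansion (5) follows the graph-sum approach of traffic probability (Male, 2020). Mingo and Speicher (2012) bound graph sums by operator norms. Lemma 3 uses a mixed norm adapted to the cut.

## 7 Limitations

**Which matrices.** The two-sided symmetry holds for MLP matrices, up to floating-point rounding. Attention projections and complete embedding tables have a full permutation symmetry on one side only, and the matrix results do not cover them. Probabilities refer to the initialisation, so they describe typical training runs.

**Which error.** We bound Frobenius error and count stored entries, as Lu does. We make no claim about perplexity, retraining, or models trained in tensor form from the start.

**Which formats.** Theorems 1 and 2 are asymptotic and concern two sites. Theorem 3 covers all trees at finite size, but we do not claim that its exponent is optimal. Networks with loops are not treated.

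## 8 Conclusion

Standard training leaves the order of the neurons random. For a delocalised MLP matrix, this alone makes the spectrum across a balanced cut asymptotically Marchenko–Pastur. For an arbitrary matrix, a two-site MPO with rank fraction $\theta$ is matched by an SVD with rank fraction $L_c(\theta)$ after a vanishing fraction of outliers is stored, and no smaller fraction suffices in general. At finite width, tree networks save little at high fidelity unless the statistic $\delta$ is large. These results turn Lu's three observations into general theorems, and the limit law reproduces both reported reshaped ranks.
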